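\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\dd}{{\rm d}}
\newcommand{\Zc}{{\cal Z}}
\newcommand{\Lc}{{\cal L}}

\begin{document}

\title{Complete two-loop vacuum polarization potential\\
at short distances to all orders in $Z\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the short-distance limit of the complete vacuum polarization potential of order $\alpha^2$ for a point nucleus, without expanding in $Z\alpha$. Both the loop-in-loop diagram and the electron loop with an internal photon are included. The massless Coulomb propagator is reduced to a single scalar function, which allows the divergent parts to be removed analytically. The result is the two-loop counterpart of the Wichmann-Kroll point charge. It is given for all $Z\alpha<1$ by digamma series and absolutely convergent integrals of hypergeometric functions. Its terms of order $(Z\alpha)^3$ and $(Z\alpha)^5$ reproduce published Monte Carlo data without any adjustable parameter.
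\end{abstract}

\pacs{12.20.Ds, 31.30.J-}
\maketitle

\section{Introduction}

Transition energies of few-electron Uranium ions have been measured accurately enough to probe QED corrections of order $\alpha^2$ \cite{sch91,bei05}. With $Z\alpha\approx0.67$, the nuclear field in these systems is not a weak perturbation. Most of the second-order diagrams have by now been evaluated to all orders in $Z\alpha$ (see Refs.~\cite{yer08,som26} and references therein). The two-loop vacuum polarization (VP) potential is an exception. In the notation of Ref.~\cite{plu98} it has two gauge-invariant parts. In VPVPb an electron loop is polarized by the potential of a second loop. In VPVPc a photon is exchanged inside a single loop. The following is known:
1.~The term linear in $Z\alpha$ is the K\"all\'en-Sabry potential \cite{kas55}.
2.~Plunien {\em et al.} \cite{plu98} computed the level shifts due to VPVPb numerically to all orders in $Z\alpha$. They left the higher orders of VPVPc open.
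3.~Krachkov and Lee \cite{kra23} obtained the term of order $(Z\alpha)^3$ of both parts at zero momentum transfer.
4.~Volkov {\em et al.} \cite{vol25,vol26} tabulated the terms of order $(Z\alpha)^3$, $(Z\alpha)^5$ and $(Z\alpha)^7$ by Monte Carlo integration of graphs with up to eight loops.
To our knowledge, no result to all orders in $Z\alpha$ exists for VPVPc.

At one loop, the leading term at short distances is known exactly. It is the induced point charge of Wichmann and Kroll \cite{wik56}, which Brown, Cahn and McLerran \cite{bro75} rederived by setting the electron mass to zero (see also Ref.~\cite{mil83}). We shall solve the corresponding two-loop problem for both diagrams. From Ref.~\cite{bro75} we take the massless limit, and from Ref.~\cite{plu98} the treatment of VPVPb as the response of one loop to the potential of the other. We also use the conformal mapping of a static charge onto a homogeneous field, which is familiar from the study of Wilson lines \cite{kap06,aha23}.

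Section II provides the propagators. Section III separates the known linear terms from the higher orders and discusses renormalization. The diagrams VPVPb and VPVPc are calculated in sections IV and V. The first two Taylor coefficients are evaluated in section VI. Section VII collects the result and compares it with Ref.~\cite{vol25}.

We set $\hbar=c=1$ and $a=Z\alpha$, with $0\le a<1$. The electron mass is $m$, $C$ is Euler's constant, and $\psi$ is the digamma function. Sums over $\kappa$ run over the positive integers, and $\gamma_\kappa=\sqrt{\kappa^2-a^2}$.

\section{Photon and electron propagators at short distances}

With Euclidean time $\tau$, the flat metric is $r^2[(\dd\tau^2+\dd r^2)/r^2+\dd\Omega^2]$. For $m=0$, conformal invariance allows us to drop the factor $r^2$. What remains is the product of the hyperbolic plane $H^2$ and the unit sphere $S^2$. The Coulomb field becomes a constant field of strength $b$ on $H^2$, with $b^2=-a^2$. We calculate for real $b$ and continue analytically.

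Let $\sigma$ and $\theta$ be the distances of two points $x,x'$ on $H^2$ and $S^2$. We define
\begin{equation}
u=\sinh^2\frac\sigma2=\frac{(\tau-\tau')^2+(r-r')^2}{4rr'},\quad
v=\sin^2\frac\theta2,\quad X=u+v,\quad t=\ln(1+u).
\end{equation}
The area elements are $4\pi\,\dd u$ and $4\pi\,\dd v$, and the flat squared distance is $(x-x')^2=4rr'X$. All tensors and spinors refer to frames parallel transported from $x'$ to $x$. Directions 1 and 2 lie along and across the geodesic on $H^2$, and directions 3 and 4 do so on $S^2$. Subscripts $u,v$ denote partial derivatives.

In Feynman gauge the photon propagator is
\begin{equation}
\frac{\alpha}{\pi}\frac{\delta_{\mu\nu}}{(x-x')^2}
=-\frac{\alpha}{2\pi}\frac{\partial_\mu\partial'_\nu(rr'X)}{rr'X}.
\end{equation}
Every term in which $r$ or $r'$ is differentiated is a gradient with respect to $x$ or $x'$. It drops out between conserved currents. We may therefore use the invariant propagator
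\begin{equation}\label{D}
D_{\mu\nu}=-\frac{\alpha}{2\pi}\frac{\partial_\mu\partial'_\nu X}{X}
=\frac{\alpha}{4\pi X}\,{\rm diag}(1+2u,\,1,\,1-2v,\,1).
\end{equation}

The electron propagator $G$ is the inverse of $\gamma^\mu(\nabla_\mu-{\rm i}A_\mu)$, with Hermitian Dirac matrices. In the radial gauge $A_2=b\tanh(\sigma/2)$ we write
\begin{equation}\label{G}
G(x,x')=\frac{1}{16\pi^2}\left[\gamma^1F+\gamma^3(S+\Sigma T)\right],
\qquad \Sigma={\rm i}\gamma^1\gamma^2 .
\end{equation}
For $x\ne x'$ the Dirac equation then reads
\begin{align}
\left(\partial_\sigma+\tfrac12\coth\tfrac\sigma2+b\Sigma\tanh\tfrac\sigma2\right)F
&=-\left(\partial_\theta+\tfrac12\cot\tfrac\theta2\right)(S+\Sigma T),\nonumber\\
\left(\partial_\sigma+\tfrac12\tanh\tfrac\sigma2-b\Sigma\tanh\tfrac\sigma2\right)(S+\Sigma T)
&=\left(\partial_\theta-\tfrac12\tan\tfrac\theta2\right)F .
\end{align}
The first equation is solved identically by
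\begin{equation}\label{FST}
F=\sqrt{\frac{1-v}{u}}\,\Psi_v,\qquad
S=-\sqrt{\frac{1+u}{v}}\,\Psi_u,\qquad
T=-\frac{b\,\Psi}{\sqrt{v(1+u)}} .
\end{equation}
The second becomes
\begin{equation}\label{pde}
\hat L\Psi\equiv\frac{[(1+u)\Psi_u]_u}{v}+\frac{[(1-v)\Psi_v]_v}{u}
=-\frac{a^2\,\Psi}{v(1+u)} .
\end{equation}
For $a=0$ the solution $\Psi_0=v/X$ gives the free propagator. Regularity of $G$ for $x\neq x'$, together with the free singularity at $x=x'$, requires $\Psi(u,0)=0$ and $\Psi(0,v)=1$ for every $a$. We choose the solution that decays for $u\to\infty$. This corresponds to the usual regular Dirac-Coulomb wave functions.

The variables separate with the Jacobi polynomials $P_\kappa(v)\equiv P^{(1,0)}_{\kappa-1}(1-2v)$, which satisfy
\begin{equation}\label{jac}
[(1-v)(vP_\kappa)_v]_v=-\kappa^2P_\kappa,\qquad
\int_0^1\!\dd v\,vP_\kappa P_{\kappa'}=\frac{\delta_{\kappa\kappa'}}{2\kappa},\qquad
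\int_0^1\!\dd v\,P_\kappa=\frac1\kappa .
\end{equation}
Denoting derivatives with respect to $t$ by dots, we obtain
\begin{equation}\label{ode}
\Psi=2v\sum_\kappa P_\kappa(v)\,\phi_\kappa(u),\qquad
\ddot\phi_\kappa=\left[\frac{\kappa^2}{1-e^{-t}}-a^2\right]\phi_\kappa,\qquad
\phi_\kappa(0)=1 .
\end{equation}
This is the Schr\"odinger equation for the Hulth\'en potential. Its decaying solution is hypergeometric (cf.~Ref.~\cite{com85} for propagators on $H^2$):
\begin{equation}\label{phi}
\phi_\kappa=\kappa^2\sum_{n=0}^\infty
\frac{|\Gamma(\gamma_\kappa+{\rm i}a+n)|^2}{n!\,\Gamma(2\gamma_\kappa+1+n)}\,
e^{-(\gamma_\kappa+n)t}.
\end{equation}
We write $\phi^{(0)}_\kappa$ for its value at $a=0$, and set $\delta\phi_\kappa=\phi_\kappa-\phi_\kappa^{(0)}$ and $\delta=\Psi-\Psi_0$. Note that
\begin{equation}\label{phi0}
\phi^{(0)}_\kappa=\kappa\int_0^1\dd v\,\frac{vP_\kappa}{X}
\end{equation}
is elementary; for example $\phi_1^{(0)}=1-u\ln(1+1/u)$.

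The expansion of Eq.~(\ref{phi}) about $t=0$ (Ref.~\cite{abr}, Eq.~15.3.11) gives $\delta\phi_\kappa\simeq M_\kappa t$, with
\begin{equation}\label{M}
M_\kappa=2\kappa^2\,{\rm Re}\left[\psi(1+\gamma_\kappa+{\rm i}a)-\psi(1+\kappa)\right]
-\gamma_\kappa+\kappa .
\end{equation}
Here $\kappa$ may be treated as a continuous variable. Integrating the Wronskians of Eq.~(\ref{ode}) yields
\begin{equation}\label{wr}
M_\kappa=a^2\!\int_0^\infty\!\dd t\,\phi_\kappa\phi_\kappa^{(0)},\quad
\frac{\partial M_\kappa}{\partial a^2}=\int_0^\infty\!\dd t\,\phi_\kappa^2,\quad
\frac{\partial M_\kappa}{\partial\kappa^2}
=-\int_0^\infty\!\dd t\,\frac{\phi_\kappa^2-\phi_\kappa^{(0)2}}{1-e^{-t}} .
\end{equation}

We also need the behavior of $\delta$ at the ends of the domain. It vanishes for $u=0$ and for $v=0$, and it falls off as $vu^{-\gamma_1}$ for large $u$. Near the origin Eq.~(\ref{pde}) reduces to $u\delta_{uu}+v\delta_{vv}=-a^2uv/X$, so that
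\begin{equation}\label{loc}
\delta\simeq uv\left[-\tfrac13a^2\ln X+{\rm const}\right],\qquad X\to0 .
\end{equation}

Since $G(x',x)=-G(x,x')^\dagger$ and the matrix (\ref{G}) is Hermitian, the current correlator is $\Pi^{\mu\nu}={\rm Tr}[\gamma^\mu G\gamma^\nu G]$. With $N=4/(16\pi^2)^2$ its diagonal elements are
\begin{align}\label{Pi}
\Pi^{11}&=N(F^2-S^2+T^2), & \Pi^{22}&=N(-F^2-S^2+T^2),\nonumber\\
\Pi^{33}&=N(-F^2+S^2+T^2), & \Pi^{44}&=N(-F^2-S^2-T^2).
\end{align}

\section{Subtraction scheme and renormalization}

We describe the total static potential $V(r)$ by the effective charge $\Zc(r)=r^2\,\dd V/\dd r$. This is the field strength on $H^2$, and it equals $a$ for the bare nucleus. Let $\Gamma$ be the one-particle irreducible action of the electron loop, with
$\delta\Gamma=-\int\dd\tau\,\dd r\,r^{-2}(Q_1+\alpha Q_2)\,\delta\Zc$.
Gauss' law takes the form
\begin{equation}\label{gauss}
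a=\Zc(r)+\alpha Q_1[\Zc](r)+\alpha^2Q_2[\Zc](r).
\end{equation}
Iteration gives $\Zc=a+\alpha\Zc_1+\alpha^2\Zc_2$, where
\begin{equation}\label{iter}
\Zc_1=-Q_1[a],\qquad
\Zc_2=-\frac{\delta Q_1}{\delta\Zc}\bigg|_a\!\cdot\Zc_1-Q_2[a].
\end{equation}
The two terms of $\Zc_2$ are the diagrams VPVPb and VPVPc.

Only the parts of $Q_1$ and $Q_2$ that are linear in $\Zc$ require charge renormalization. We take them from the literature \cite{kas55}. With the physical value of $\alpha$, and for momenta $p\gg m$, the linear part of $\alpha Q_1+\alpha^2Q_2$ multiplies the Fourier transform $V(p)$ by
\begin{equation}\label{lin}
-\frac{2\alpha}{3\pi}\lambda
-\frac{\alpha^2}{\pi^2}\left[\frac12\ln\frac pm+\zeta(3)-\frac5{24}\right],
\qquad \lambda=\ln\frac pm-\frac56 .
\end{equation}
To pass between momentum and coordinate space we use
\begin{equation}\label{dict}
V(p)=-\frac{4\pi}{p^2}(A\lambda+B)\ \Longleftrightarrow\
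V(r)=-\frac{A\lambda_r+B}{r}\ \Longleftrightarrow\
\Zc=A(\lambda_r+1)+B,
\end{equation}
where $\lambda_r=-\ln(mr)-C-5/6$.

The nonlinear parts are finite. The vertex and wave-function counterterms cancel by the Ward identity, and the mass counterterm vanishes with $m$. As at one loop \cite{bro75}, their limit $mr\to0$ is obtained by setting $m=0$. Indeed, two propagators (\ref{G}) together decay as $u^{-1-2\gamma_1}$. Distances of order $1/m$ therefore enter with weight $(mr)^{1+2\gamma_1}$, and local mass insertions are of order $(mr)^2$, up to logarithms. In the same way a nuclear radius $R\ll r$ enters with weight $(R/r)^{2\gamma_1}$.

For $m=0$ and $\Zc=a$ the nonlinear parts are constants. At one loop the constant is the Wichmann-Kroll charge \cite{wik56,bro75,mil83}. With $w=\gamma_\kappa+{\rm i}a$ it reads
\begin{align}\label{q}
q(a)&=\frac4\pi\sum_\kappa\kappa\left\{{\rm Im}\left[w\psi(w)-\ln\Gamma(w)-\tfrac12\ln w\right]
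-a\kappa\psi'(\kappa)+\frac{a}{2\kappa}\right\}\nonumber\\
&=0.020940\,a^3+0.007121\,a^5+\dots
\end{align}
Hence
\begin{equation}\label{Z1}
\Zc_1=\frac{2a}{3\pi}(\lambda_r+1)-q(a).
\end{equation}

We call the two-loop constant $q_{\rm c}(a)$. It derives from the action $\Gamma_2=\frac12\iint D_{\mu\nu}\Pi^{\mu\nu}$. For a constant field we write $\Gamma_2=-\alpha\Lc(a)\int\dd\tau\,\dd r\,r^{-2}$.

The integrand of $\Gamma_2$ is gauge invariant. Its response to a change of $\Zc$ at a third point $x''$ is thus a kernel $K(x,x';x'')$ that is invariant under the isometries of $H^2$. This kernel contains two electron lines leading to any distant point, so it decays as $u^{-1-2\gamma_1}$, whereas the area grows only as $u$. The integral of $K$ over any two of its arguments then converges and, by invariance, does not depend on which two are chosen. Integration over $x,x'$ gives the functional derivative $Q_2$. Integration over $x',x''$ gives $\dd\Lc/\dd a$. Consequently
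\begin{equation}\label{qc}
q_{\rm c}(a)=\frac{1}{4\pi^2}\frac{\dd U}{\dd a},
\end{equation}
where $U$ is $4\pi^2\Lc$ with its terms of order $a^0$ and $a^2$ removed.

The integral over $x-x'$ has to be regularized in a way that respects gauge and Lorentz invariance, for instance by a Pauli-Villars subtraction on the photon line. Contact terms in $\Pi^{\mu\nu}$ have dimension two and cannot occur in order $a^4$ or higher. In these orders we shall find only one term that is not absolutely integrable, and its angular average vanishes. Every isotropic regulator is then equivalent to the cutoff $X>\varepsilon$ with $\varepsilon\to0$.

\section{The loop-in-loop diagram VPVPb}

According to Eqs.~(\ref{iter}) and (\ref{Z1}) we need the response of the loop to a constant and to $\ln r$. For spherically symmetric perturbations the correlator is integrated over both spheres, $\bar\Pi^{ij}=16\pi^2\int_0^1\dd v\,\Pi^{ij}$ with $i,j=1,2$. This tensor is conserved on $H^2$. It can therefore be written as $\epsilon^{ki}\epsilon^{lj}\nabla_k\nabla'_lH(u)$, and the response is
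\begin{equation}\label{resp}
\delta Q_1(x)=\int\frac{\dd\tau'\dd r'}{r'^2}\,H(u)\,\delta\Zc(x').
\end{equation}
In components, $\bar\Pi^{11}=-H_\sigma/\sinh\sigma$ and $\bar\Pi^{22}=-H_{\sigma\sigma}$. Their difference is $u[(1+u)H_u]_u$. By Eq.~(\ref{Pi}) the same difference equals $(2\pi^2)^{-1}\int\dd v\,F^2$. We insert Eqs.~(\ref{FST}) and (\ref{ode}) and subtract the free loop, which is already contained in Eq.~(\ref{lin}). From here on $H$ denotes the subtracted kernel. It obeys
\begin{equation}\label{H}
[(1+u)H_u]_u=\frac{1}{\pi^2u^2}\sum_\kappa\kappa\left(\phi_\kappa^2-\phi_\kappa^{(0)2}\right).
\end{equation}

The mean value of $\ln r'$ over a circle of fixed $u$ is $\ln r-t$. This holds because both $\ln r'$ and $-t$ have Laplacian $-1$ on $H^2$. Equation~(\ref{resp}) thus reduces to the moments $4\pi\int\dd u\,H$ and $4\pi\int\dd u\,tH$.

The functions $\omega=u-t$ and $\omega=(2+u)t-2u$ satisfy $[(1+u)\omega_u]_u=1$ and $[(1+u)\omega_u]_u=t$, respectively, and both vanish as $u^2$ or faster at $u=0$. Integrating by parts twice and using Eq.~(\ref{H}), we find the two moments
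\begin{align}
q'(a)&=\frac4\pi\sum_\kappa\kappa\int_0^\infty\dd u\,\frac{u-t}{u^2}
\left(\phi_\kappa^2-\phi_\kappa^{(0)2}\right),\label{qp}\\
z(a)&=\frac4\pi\sum_\kappa\kappa\int_0^\infty\dd u\,\frac{(2+u)t-2u}{u^2}
\left(\phi_\kappa^2-\phi_\kappa^{(0)2}\right).\label{z}
\end{align}
The first is the response to a constant, which must equal $\dd q/\dd a$. The response to $\ln r$ is $q'\ln r-z$.

The nonlinear response to $\Zc_1$ is therefore $q'\Zc_1+2az/3\pi$. Adding the linear response from Eq.~(\ref{lin}), we obtain for $p\gg m$
\begin{equation}\label{Vb}
V^{\rm VPVPb}(p)=-\frac{4\pi\alpha^2}{p^2}\left[
\left(\frac{2\lambda}{3\pi}-q'\right)\left(\frac{2a\lambda}{3\pi}-q\right)
-\frac{2a}{3\pi}\,z\right].
\end{equation}
In the classification of Ref.~\cite{plu98}, the $\lambda^2$ term is the Uehling-in-Uehling part and the $\lambda q$ term is the Wichmann-Kroll-in-Uehling part. The terms with $q'$ and $z$ form the Wichmann-Kroll-type part.

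\section{The self-energy corrected loop VPVPc}

Contracting Eq.~(\ref{D}) with Eq.~(\ref{Pi}) gives
\begin{equation}\label{L2}
4\pi^2\Lc=\iint\left[\frac{F^2+S^2}{X}+(S^2-F^2)-\frac{1+u-v}{X}\,T^2\right].
\end{equation}
In this section $\iint$ stands for $\int_0^\infty\dd u\int_0^1\dd v$ with $X>\varepsilon$. We subtract the value at $a=0$ and call the three resulting terms $J_1$, $J_2$ and $J_3$.

The part of $J_1$ linear in $\delta$ has the integrand $2[(1-v)\delta_v-(1+u)\delta_u]/X^3$. By Eq.~(\ref{loc}) it is proportional to $(u-v)/X^3$ near the origin. This is the conditionally convergent term announced in section III, and it averages to zero on every line of constant small $X$. The following identities are verified by differentiation:
\begin{equation}\label{ids}
\left(\frac{1-v}{X^3}\right)_{\!v}-\left(\frac{1+u}{X^3}\right)_{\!u}=\frac1{X^3},\qquad
\hat L\,\frac{uv}{X^2}=-\frac2{X^3},\qquad
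\hat L\,\frac1X=\frac{2+u-v}{uvX^2}.
\end{equation}
We integrate by parts with the help of the first two. The boundary terms at $X=\varepsilon$ are $O(\varepsilon\ln\varepsilon)$, and those on the other edges vanish. Since $\hat L\delta=\hat L\Psi$, the linear part becomes
\begin{equation}
-2\iint\frac{\delta}{X^3}=\iint\frac{uv}{X^2}\,\hat L\delta
=-a^2\iint\frac{u\Psi}{(1+u)X^2}.
\end{equation}
The part of $J_1$ quadratic in $\delta$ equals $\iint[\frac12\delta^2\hat L(1/X)-\delta\hat L\delta/X]$. Using the third identity and Eq.~(\ref{pde}), and adding the linear part, we get
\begin{equation}\label{J1}
J_1=\iint\left\{\frac{(2+u-v)\,\delta^2}{2uvX^2}
+a^2\left[\frac{\Psi^2}{v(1+u)X}-\frac{\Psi}{X^2}\right]\right\}.
\end{equation}

The term $J_2$ is diagonal in $\kappa$. By Eq.~(\ref{jac}),
\begin{equation}
J_2=\sum_\kappa\frac2\kappa\int_0^\infty\dd t
\left[\dot\phi_\kappa^2-\frac{\kappa^2\phi_\kappa^2}{1-e^{-t}}-(a=0)\right].
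\end{equation}
We integrate $\dot\phi_\kappa^2$ by parts, which produces the boundary term $-M_\kappa$. Equations~(\ref{ode}) and (\ref{wr}) then give
\begin{equation}\label{J2}
J_2=\sum_\kappa\frac2\kappa\left(\kappa\partial_\kappa+\tfrac12a\partial_a-1\right)M_\kappa .
\end{equation}

The last term is $J_3=a^2\iint(1+u-v)\Psi^2/[v(1+u)X]$. It combines with the $\Psi^2$ term of Eq.~(\ref{J1}) into the factor $(2+u-v)/X=1+2(1-v)/X$. The constant 1 gives $\sum_\kappa(a/\kappa)\,\partial_aM_\kappa$, again by Eq.~(\ref{wr}). Altogether,
\begin{align}\label{sum}
4\pi^2[\Lc(a)-\Lc(0)]={}&\sum_\kappa\frac2\kappa
\left(\kappa\partial_\kappa+a\partial_a-1\right)M_\kappa\nonumber\\
&+\iint\left\{\frac{(2+u-v)\,\delta^2}{2uvX^2}
+a^2\left[\frac{2(1-v)\Psi^2}{v(1+u)X}-\frac{\Psi}{X^2}\right]\right\}.
\end{align}

The term of order $a^2$ provides a check. The series contributes $2\zeta(2)-2\zeta(3)-\frac43$. The integral, with $\Psi=\Psi_0$, contributes $-\frac12\ln\varepsilon-2\zeta(2)+\frac94$. The $\zeta(2)$ terms cancel, and the linear part of $Q_2$ becomes $-(a/\pi^2)[\frac14\ln\varepsilon+\zeta(3)+{\rm rational}]$. A fixed distance cutoff corresponds to $\varepsilon\propto r^{-2}\sim p^2$. Thus both the logarithm and the $\zeta(3)$ of Eq.~(\ref{lin}) are reproduced. The rational number depends on the cutoff and is fixed by charge renormalization.

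We now remove the term of order $a^2$. Accordingly, $M_\kappa$ is replaced by
\begin{equation}
\widetilde M_\kappa=M_\kappa-a^2\,\frac{\partial M_\kappa}{\partial a^2}\bigg|_{a=0}.
\end{equation}
With Eq.~(\ref{phi0}), the part of the integral that is linear in $\delta$ is
\begin{equation}
a^2\iint\delta\left[\frac3{X^2}-\frac{4}{(1+u)X}\right]
=-a^2\sum_\kappa\frac2\kappa\int_0^\infty\dd t\,\delta\phi_\kappa
\left(3\dot\phi_\kappa^{(0)}+4\phi_\kappa^{(0)}\right).
\end{equation}
Equation~(\ref{wr}) gives $a^2\int\dd t\,\delta\phi_\kappa\phi_\kappa^{(0)}=\widetilde M_\kappa$. The operator $\partial_t^2-\kappa^2/(1-e^{-t})$ maps $t\phi_\kappa^{(0)}$ to $2\dot\phi_\kappa^{(0)}$ and $\delta\phi_\kappa$ to $-a^2\phi_\kappa$. Its symmetry implies
$\int\dd t\,\delta\phi_\kappa\dot\phi_\kappa^{(0)}=-\frac12a^2\int\dd t\,t\,\phi_\kappa\phi_\kappa^{(0)}$.
We arrive at
\begin{align}\label{U}
U(a)={}&\sum_\kappa\frac2\kappa\left[\left(\kappa\partial_\kappa+a\partial_a-5\right)\widetilde M_\kappa
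+\frac32a^4\int_0^\infty\dd t\,t\,\phi_\kappa\phi_\kappa^{(0)}\right]\nonumber\\
&+\int_0^\infty\!\dd u\int_0^1\!\dd v\;\delta^2
\left[\frac{2+u-v}{2uvX^2}+\frac{2a^2(1-v)}{v(1+u)X}\right].
\end{align}

The cutoff has disappeared. For large $\kappa$ one has $\widetilde M_\kappa\simeq2a^4/(15\kappa^6)$. In the same limit $\phi_\kappa\simeq yK_1(y)$ with $y=2\kappa\sqrt t$, so that the integral over $t$ behaves as $1/(5\kappa^4)$. The double integral has a positive integrand, and it converges by Eq.~(\ref{loc}) and the decay of $\delta$. Hence Eq.~(\ref{U}) converges absolutely, up to and including $a=1$. For $p\gg m$ the potential is
\begin{equation}\label{Vc}
V^{\rm VPVPc}(p)=-\frac{4\pi\alpha^2}{p^2}\left\{\frac{a}{\pi^2}
\left[\frac12\ln\frac pm+\zeta(3)-\frac5{24}\right]-q_{\rm c}(a)\right\},
\end{equation}
with $q_{\rm c}$ given by Eqs.~(\ref{qc}) and (\ref{U}).

\section{Evaluation}

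The integration over $v$ in Eq.~(\ref{U}) can be done in closed form. For $\kappa\le\kappa'$ the polynomial $[P_\kappa(v)-P_\kappa(-u)]/X$ is orthogonal to $P_{\kappa'}$, and therefore
\begin{equation}
R_{\kappa\kappa'}(u)\equiv\int_0^1\dd v\,\frac{vP_\kappa P_{\kappa'}}{X}
=\frac{1}{\kappa'}P_\kappa(-u)\,\phi_{\kappa'}^{(0)}(u).
\end{equation}
The second line of Eq.~(\ref{U}) becomes
\begin{equation}\label{quad}
\sum_{\kappa,\kappa'}\int_0^\infty\!\dd u\,\delta\phi_\kappa\,\delta\phi_{\kappa'}
\left\{-\frac2u\left[2(1+u)\partial_u+1\right]R_{\kappa\kappa'}
+8a^2\left[R_{\kappa\kappa'}-\frac{\delta_{\kappa\kappa'}}{2\kappa(1+u)}\right]\right\}.
\end{equation}

In order to compare with Ref.~\cite{vol25} we now expand in $a$. A superscript $(n)$ denotes the coefficient of $a^{2n}$. With $\psi_k=\psi^{(k)}(1+\kappa)$ for the polygamma functions, Eq.~(\ref{M}) gives
\begin{align}
M_\kappa^{(1)}&=\frac1{2\kappa}-\kappa\psi_1-\kappa^2\psi_2,\nonumber\\
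M_\kappa^{(2)}&=\frac1{8\kappa^3}-\frac{\psi_1}{4\kappa}+\frac{\psi_2}4
+\frac{\kappa\psi_3}2+\frac{\kappa^2\psi_4}{12},\nonumber\\
M_\kappa^{(3)}&=\frac1{16\kappa^5}-\frac{\psi_1}{8\kappa^3}+\frac{\psi_2}{8\kappa^2}
+\frac{\psi_3}{12\kappa}-\frac{\psi_4}8-\frac{\kappa\psi_5}{24}-\frac{\kappa^2\psi_6}{360}.
\end{align}
We insert $\psi_k=(-1)^{k+1}k!\sum_{j>\kappa}j^{-k-1}$ and sum over $\kappa$ first. This yields
\begin{equation}
\sum_\kappa\frac{M_\kappa^{(2)}}{\kappa}=2\zeta(3)-\frac{35}{16}\zeta(4),\qquad
\sum_\kappa\partial_\kappa M_\kappa^{(2)}=-\frac{\zeta(3)}6-\frac{25}{16}\zeta(4)+\frac53\zeta(5).
\end{equation}
Furthermore, $\sum_\kappa(2/\kappa)\int\dd t\,t\,\phi_\kappa^{(0)2}=\int\dd t\,t\int\dd v\,\Psi_0^2/v=\zeta(3)-1$. Therefore
\begin{equation}\label{U2}
U^{(2)}=-\frac32-\frac{17}6\zeta(3)+\frac54\zeta(4)+\frac{10}3\zeta(5)+W=-0.096498+W,
\end{equation}
where $W$ is the coefficient of $a^4$ in Eq.~(\ref{quad}).

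The remaining integrals are one-dimensional and smooth in $\ln u$. We evaluated them by hand with the trapezoidal rule at the nodes $u=4^j$. The main input values, obtained from Eqs.~(\ref{ode}) and (\ref{phi}), are listed in Table~\ref{t1}. Two known integrals test the rule. For $\int\dd t\,\phi_1^{(1)2}=M_1^{(3)}=0.013297$ it gives $0.013292$. For Eq.~(\ref{qp}) it gives $0.06282\,a^2$, in agreement with Eq.~(\ref{q}). The errors quoted below are estimates, and the exact formulas of sections IV and V do not depend on these numbers.

The terms of $W$ with $\max(\kappa,\kappa')=n$ contribute $0.02005$, $0.00412$ and $0.00096$ for $n=1,2,3$. We extrapolate the rest with the asymptotic form $(\frac4{15}\ln n+{\rm const})/n^5$, matched at $n=3$, which adds $0.00055$. Thus $W=0.02567$ and $U^{(2)}=-0.0708(1)$.

In the next order the digamma series of Eq.~(\ref{U}) gives $-0.1588$, and the integral over $t$ gives $0.0986$. The two terms of Eq.~(\ref{quad}) give $0.0122$ and $0.0081$. The sum is $U^{(3)}=-0.0399(2)$. Treating Eq.~(\ref{z}) in the same way, we find
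\begin{align}\label{num}
q_{\rm c}(a)&=-0.00718(1)\,a^3-0.00606(3)\,a^5+\dots,\nonumber\\
z(a)&=0.02572(2)\,a^2+0.02334(3)\,a^4+\dots
\end{align}

\section{Results and discussion}

We add Eqs.~(\ref{Vb}) and (\ref{Vc}) and subtract the K\"all\'en-Sabry term, which is linear in $a$. The complete higher-order two-loop VP potential for $p\gg m$ is then
\begin{equation}\label{main}
V^{\rm h.o.}(p)=\frac{4\pi\alpha^2}{p^2}\left[
\frac{2}{3\pi}(aq)'\left(\ln\frac pm-\frac56\right)-qq'+\frac{2a}{3\pi}\,z+q_{\rm c}\right].
\end{equation}
The functions $q$, $z$ and $q_{\rm c}$ are given exactly in $a=Z\alpha$ by Eqs.~(\ref{q}), (\ref{z}), (\ref{qc}) and (\ref{U}). The terms omitted from the bracket vanish for $p/m\to\infty$. In coordinate space, $4\pi/p^2$ is replaced by $1/r$ and $\ln(p/m)$ by $-\ln(mr)-C$. The coefficient of the logarithm is the one expected from the running of $\alpha$ in the one-loop term $\alpha q(Z\alpha)$. The functions $z$ and $q_{\rm c}$ are the new two-loop quantities.

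Reference~\cite{vol25} writes the potential as $\sum_j\alpha^2a^j\widetilde V_{2j}(p)$. Equations~(\ref{num}) and (\ref{main}) predict
\begin{align}\label{pred}
p^2\widetilde V_{23}&\simeq0.22336\,\ln(p/m)-0.2077(2),\nonumber\\
p^2\widetilde V_{25}&\simeq0.11394\,\ln(p/m)-0.1254(4).
\end{align}
In the order of the terms in Eq.~(\ref{main}), the first constant is $-0.1861+0+0.0686-0.0902$. The second is $-0.0949-0.0165+0.0622-0.0762$.

Table~\ref{t2} compares Eq.~(\ref{pred}) with the Monte Carlo values at the five largest tabulated momenta. All ten entries agree within 1.4 standard deviations. The contribution of $q_{\rm c}$ amounts to between 17 and 90 standard deviations, so the comparison is a sensitive test of Eq.~(\ref{U}). The two calculations use unrelated methods.

The exact formula also describes the approach to the critical charge, which no finite order in $Z\alpha$ can show. For $a\to1$ and large $t$ we have $\phi_1\simeq(\pi/\sinh\pi)\,e^{-\gamma_1t}$. Equation~(\ref{z}) then gives $z\simeq\pi/(\gamma_1^2\sinh^2\pi)$. The functions $q$ and $U$ remain finite and differentiable in $\gamma_1$, so that $q'$ and $q_{\rm c}$ grow at most as $1/\gamma_1$. The leading singularity of the bracket in Eq.~(\ref{main}) is thus the pole
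\begin{equation}
\frac{2}{3\sinh^2\pi}\,\frac{1}{1-(Z\alpha)^2},
\end{equation}
and it stems from VPVPb.

Level shifts follow directly for a heavy particle of mass $m_{\rm h}$ whose orbit lies between the nuclear radius and $1/m$. For the nodeless Dirac state with $j=n-\frac12$, the radial density is proportional to $r^{2\gamma_n}e^{-2\eta r}$ with $\eta=m_{\rm h}a/n$. To leading order in $m/\eta$ the shift is
\begin{equation}
\Delta E^{\rm h.o.}=\frac{\alpha^2\eta}{\gamma_n}\left\{
\frac{2}{3\pi}(aq)'\left[\ln\frac{2\eta}{m}-\psi(2\gamma_n)-C-\frac56\right]
-qq'+\frac{2a}{3\pi}\,z+q_{\rm c}\right\}.
\end{equation}
The Lamb shift of a bound electron also involves distances $r\sim1/m$, which we have not treated. There Eq.~(\ref{main}) fixes the singular part of the potential, but it does not replace a numerical calculation.

In summary:
1.~The short-distance limit of the diagram VPVPb has been obtained analytically to all orders in $Z\alpha$.
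2.~The same has been achieved for VPVPc, which was previously known only through order $(Z\alpha)^7$ and, beyond the linear term, only numerically at these momenta.
3.~The two lowest orders of the result agree with the available Monte Carlo data, and all higher orders are determined by the same formulas.

\begin{table}[h]
\caption{\label{t1} Taylor coefficients of the radial functions (\ref{phi}) at the quadrature nodes, in units of $10^{-3}$.}
\begin{tabular}{crrrrr}
\hline\hline
$u$ & $\phi_1^{(1)}$ & $\phi_2^{(1)}$ & $\phi_3^{(1)}$ & $\phi_1^{(2)}$ & $\phi_2^{(2)}$\\
\hline
1/256 & 1.00 & 0.29 & 0.13 & 0.14 & 0.00\\
1/64 & 3.93 & 1.11 & 0.48 & 0.56 & 0.02\\
1/16 & 14.48 & 3.68 & 1.38 & 2.23 & 0.08\\
1/4 & 43.67 & 8.18 & 2.14 & 8.54 & 0.32\\
1 & 80.67 & 7.81 & 0.99 & 25.42 & 0.72\\
4 & 73.35 & 2.50 & 0.11 & 40.32 & 0.51\\
16 & 38.36 & 0.37 & 0.00 & 33.09 & 0.13\\
64 & 15.03 & 0.04 & 0.00 & 18.10 & 0.02\\
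256 & 5.12 & 0.00 & 0.00 & 7.95 & 0.00\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{\label{t2} The asymptotic potentials (\ref{pred}) compared with the Monte Carlo results in Tables I and II of Ref.~\cite{vol25}, multiplied by $p^2$.}
\begin{tabular}{ccccc}
\hline\hline
 & \multicolumn{2}{c}{$p^2\widetilde V_{23}$} & \multicolumn{2}{c}{$p^2\widetilde V_{25}$}\\
$p/m$ & Eq.~(\ref{pred}) & Ref.~\cite{vol25} & Eq.~(\ref{pred}) & Ref.~\cite{vol25}\\
\hline
$10^3$ & 1.3352 & 1.3361(10) & 0.6616 & 0.6649(25)\\
$2\times10^3$ & 1.4900 & 1.4897(12) & 0.7406 & 0.7412(28)\\
$5\times10^3$ & 1.6947 & 1.6938(14) & 0.8450 & 0.8473(33)\\
$10^4$ & 1.8495 & 1.8487(15) & 0.9240 & 0.9278(35)\\
$10^5$ & 2.3638 & 2.3623(19) & 1.1863 & 1.1819(44)\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
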